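\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hD}{\widehat{\Delta}}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{UNIQUENESS OF STATIC EINSTEIN-MAXWELL BLACK HOLES IN 2+1 DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The static Einstein-Maxwell equations in 2+1 dimensions are studied with no
spatial symmetry assumed. For $\Lambda<0$ we prove that the charged BTZ black
hole is the only regular exterior solution whose electric field becomes radial
and uniform at infinity. The number of horizons is not fixed in advance,
degenerate horizons and a neutral perfect fluid with $0\le p\le\mu$ are
allowed, and no decay rate is imposed on the subleading terms. For a
non-uniform flux we obtain a sharp lower bound on the horizon length. The
uniqueness result extends to rotating black holes whose horizon generator is
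timelike in the exterior.
\end{abstract}

The basic charged black hole of (2+1)-dimensional gravity is the solution of
Ba\~nados, Teitelboim and Zanelli (BTZ)~\cite{BTZ}. In units where
$\Lambda=-1$ it reads
\begin{equation}\label{btz}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\theta^2,\qquad
f=r^2-M-q^2\ln r,\qquad F=\frac qr\,dr\wedge dt .
\end{equation}
Its exterior is the region $r>r_+$, where $r_+\ge |q|/\sqrt2$ is the largest
zero of $f$, and equality gives the extreme black hole. The magnetic
counterpart of (\ref{btz}) was derived in Refs.~\cite{Peldan,HW,CS}. Cataldo
and Salgado~\cite{CS} integrated the static, circularly symmetric equations,
related the electric and magnetic solutions by a complex transformation, and
superposed each field with a neutral perfect fluid. The rotating version of
(\ref{btz}) was given in Refs.~\cite{Clement,MTZ}.

The circularly symmetric problem is by now well understood. All static perfect
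fluid solutions are known~\cite{GC}, there is a Birkhoff theorem for
(\ref{btz})~\cite{HKY}, and Garc\'\i a~\cite{Garcia} has treated the
stationary cyclic Einstein-Maxwell fields systematically. Without that
symmetry, Podolsk\'y and Papaj\v c\'\i k~\cite{PP} described the local
solutions in coordinates adapted to a null congruence. In vacuum, Li and
Lucietti~\cite{LL} proved that a Killing horizon with compact sections forces
a second Killing vector, so that only the neutral BTZ black hole and its
near-horizon geometries occur.

The vacuum proof integrates the field equations outwards from the horizon,
which is possible because there are no local degrees of freedom. The Maxwell
field carries one, and then the second symmetry can be lost. For example,
since $*F$ is locally the gradient of a massless scalar, the Janus black hole
of Bak, Gutperle and Janik~\cite{BGJ},
\begin{equation}\label{janus}
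ds^2=y\,(\sinh^2\!u\,dt^2-du^2)-d\rho^2,\qquad
y=\tfrac12\bigl(1+\sqrt{1-2k^2}\cosh2\rho\bigr),
\end{equation}
with $*F=k\,d\rho/y$ and $0<k^2<1/2$, is an electrostatic solution whose field
strength varies along its (non-compact) horizon. Conditions at infinity must
therefore play a role. In the standard fall-off~\cite{PRTT} a static potential
behaves as
\begin{equation}\label{falloff}
A_t=q(\theta)\ln r+\varphi(\theta)+\dots,
\end{equation}
and inhomogeneous black holes with non-constant $q(\theta)$ have been
constructed numerically~\cite{Disorder}. One is left with the question whether
a constant $q$ forces the solution to be (\ref{btz}), or whether deformed
horizons, or several charged black holes in equilibrium, are also possible.
To our knowledge this has not been answered.

Here we show that it does force (\ref{btz}). Circular symmetry, which is a
hypothesis in Refs.~\cite{CS,HKY,Garcia}, thus becomes a conclusion. We first
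dispose of the magnetic case, where a local argument is enough, then treat the
electric case, and finally include rotation.

An arbitrary static space-time and its static electromagnetic field can be
written as
\begin{equation}\label{static}
ds^2=N^2dt^2-h,\qquad F=N\,\bE\wedge dt+B\,dA_h ,
\end{equation}
where $h$ is a Riemannian metric, with area form $dA_h$, on a connected
oriented surface $\Sigma$ without boundary. The lapse $N>0$, the electric field
$\bE$ and the magnetic field $B$ live on $\Sigma$, and vectors are identified
with one-forms by means of $h$. We include a neutral perfect fluid at rest,
with energy density $\mu$ and pressure $p$. All fields are taken to be smooth.
Einstein's constant $\kappa$ is absorbed into $\mu$ and $p$, and a factor
$\sqrt{\kappa/2\pi}$ into the Maxwell field of Ref.~\cite{CS}. We put
\[
E=|\bE|,\qquad \varepsilon=\tfrac12E^2,\qquad G=|\nabla N| .
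\]
With $K$ the Gaussian curvature of $h$, the field equations are
\begin{gather}
\dv\bE=0,\qquad d(N\bE)=0,\qquad d(NB)=0,\label{maxwell}\\
K=\Lambda+\mu+\varepsilon+\tfrac12B^2,\qquad B\,\bE=0,\label{constraint}\\
\nabla^2N=N\left[\bE\otimes\bE+
\left(p-\Lambda-\varepsilon+\tfrac12B^2\right)h\right],\label{hessian}\\
N\,dp=-(\mu+p)\,dN,\label{euler}
\end{gather}
where $\nabla^2$ denotes the Hessian. By (\ref{maxwell}), $NB=b$ is a
constant. Then (\ref{constraint}) shows that either $\bE$ or $B$ vanishes on
all of $\Sigma$. The alternative found in Ref.~\cite{CS} therefore does not
depend on circular symmetry.

Let us begin with the magnetic case, $\bE=0$. The Hessian (\ref{hessian}) is
then proportional to $h$, and a classical argument going back to
Brinkmann~\cite{Brinkmann} applies. If $J$ is the rotation by $\pi/2$, the
covariant derivative of $J\nabla N$ is antisymmetric. So $J\nabla N$ is a
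Killing vector, of norm $G$, which preserves $N$. Near a point where
$dN\neq0$ we write it as $\partial_\theta$. There $G$ and $p$ are functions of
$N$, and (\ref{hessian}) and (\ref{euler}) give
\begin{equation}\label{magnetic}
\begin{gathered}
ds^2=N^2dt^2-\frac{dN^2}{G^2}-G^2d\theta^2,\qquad \mu=-\frac{d(Np)}{dN},\\
G^2=-\Lambda N^2+b^2\ln N+2\int pN\,dN .
\end{gathered}
\end{equation}
These are the known symmetric solutions~\cite{Peldan,HW,CS,GC}, with $N$ as the
radial coordinate. The only remaining possibility is a constant $N$, for which
$p=\Lambda-B^2/2$ and $h$ is restricted only by (\ref{constraint}).

We turn to the electric case, $B=0$, and set $\Lambda=-1$ from now on. Let
$\alpha$ be the angle from $\bE$ to $\nabla N$. We make three assumptions.
\begin{itemize}
\item[(i)] $N$ is unbounded, and the set $\{N_1\le N\le N_2\}$ is compact
whenever $0<N_1<N_2<\infty$.
\item[(ii)] $E$ and $p$ are bounded, and $0\le p\le\mu$.
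\item[(iii)] For large $N$ neither $\bE$ nor $\nabla N$ vanishes,
$\sin\alpha\to0$ as $N\to\infty$, and
\[
q_-=\liminf_{N\to\infty}NE>0,\qquad q_+=\limsup_{N\to\infty}NE<\infty .
\]
\end{itemize}
Limits in $N$ are always understood uniformly on the level sets of $N$.
Condition (i) says that one can leave $\Sigma$ only towards a horizon
($N\to0$) or towards infinity ($N\to\infty$). It allows any finite number of
compact horizons, degenerate or not, or none at all, as well as several
asymptotic regions and any genus. Condition (iii) holds for the static fields
with the fall-off of Ref.~\cite{PRTT} whenever $q(\theta)$ in (\ref{falloff})
has no zeros. In that case $q_-$ and $q_+$ are the minimum and the maximum of
$|q(\theta)|$, and $\varphi(\theta)$ is arbitrary. Our main result is the
following.

\medskip\noindent
{\bf Theorem.} {\em Let an electrostatic solution satisfy (i)--(iii). Then:
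\begin{itemize}
\item[(a)] $\mu=p=0$, $E^2<2$, and $\Sigma$ is a cylinder
$(0,\infty)\times S^1$ with $N$ as its first coordinate. In particular there
is exactly one horizon and one asymptotic region.
\item[(b)] Everywhere on $\Sigma$,
\begin{equation}\label{main}
E\,|\nabla N|\le q_+\left(1-\tfrac12E^2\right).
\end{equation}
If equality holds at one point, the solution is the exterior of the charged
BTZ black hole (\ref{btz}), possibly extreme.
\item[(c)] If $q_-=q_+$, equality holds in (\ref{main}). Hence the solution is
the exterior of (\ref{btz}).
\end{itemize}}

The proof uses Hopf's strong maximum principle (\cite{GT}, Theorem~3.5) in
this form: if $u\le0$ and $\Delta u+Z\cdot\nabla u-Vu\ge0$ on a connected open
set, with $Z$ and $V\ge0$ locally bounded, then $u<0$ everywhere or
$u\equiv0$. We write
\[
\hD u=\Delta u+N^{-1}\nabla N\cdot\nabla u .
\]

First we need an equation for the field strength. Where $E>0$ we use the
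orthonormal frame $m=\bE/E$, $n=Jm$, denote components and derivatives along
it by subscripts, and put
\[
w=\ln E,\qquad \sigma=\frac{N_n}{N}=\frac{G\sin\alpha}{N}.
\]
By (\ref{hessian}), $\nabla^2N$ is diagonal in this frame, with
\begin{equation}\label{eigen}
\nabla^2N(m,m)=N(1+p+\varepsilon),\qquad \nabla^2N(n,n)=N(1+p-\varepsilon).
\end{equation}
In particular $\hD\ln N=\Delta N/N=2+2p$. The Maxwell equations read
$\dv(Em)=\dv(NEn)=0$, that is, $\dv m=-w_m$ and $\dv n=-w_n-\sigma$. Any
orthonormal frame on a surface satisfies $\nabla_mm=-(\dv n)\,n$,
$\nabla_nn=-(\dv m)\,m$ and $K=\dv(\nabla_mm+\nabla_nn)$. Therefore
\[
K=\dv(\nabla w+\sigma n)=\Delta w+\sigma_n-\sigma(w_n+\sigma),\qquad
\sigma_n=1+p-\varepsilon+\frac{w_mN_m}{N}-\sigma^2 .
\]
Inserting $K=-1+\mu+\varepsilon$ we arrive at
\begin{equation}\label{weq}
\hD w=2\sigma(\sigma+w_n)-2(1-\varepsilon)+\mu-p ,
\end{equation}
which is a form of Bochner's identity for the scalar dual to $F$.

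Equation (\ref{weq}) bounds the electric field. By (ii) and (iii),
$C=\sup NE$ is finite. For $0<\gamma<1$ the function $EN^\gamma$ tends to zero
both as $N\to0$ and as $N\to\infty$, so by (i) it attains a positive maximum.
At that point $w_n=-\gamma\sigma$ and
\[
0\ge\hD(w+\gamma\ln N)
=2(1-\gamma)\sigma^2-2(1-\varepsilon)+\mu-p+2\gamma(1+p),
\]
so that $\varepsilon\le1$ there. Since $EN^\gamma=E^{1-\gamma}(NE)^\gamma$,
the maximum is at most $2^{(1-\gamma)/2}C^\gamma$. Letting $\gamma\to0$ we get
$\varepsilon\le1$ on $\Sigma$. Moreover, because
$\varepsilon-1\ge\ln\varepsilon$, Eq.~(\ref{weq}) shows that the function
$u=\frac12\ln\varepsilon\le0$ satisfies $\hD u-2\sigma u_n-4u\ge0$. By the
maximum principle the closed set $\{\varepsilon=1\}$ is open, and it is not
all of $\Sigma$ since $E\to0$ at infinity. Thus
\begin{equation}\label{subext}
\varepsilon<1\quad\mbox{on }\Sigma .
\end{equation}

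This fixes the topology. By (\ref{hessian}) and (\ref{subext}) the Hessian of
$N$ is positive definite, so every critical point of $N$ is a nondegenerate
minimum. Suppose that $x_0$ is one. Choose regular values $N_1<N(x_0)<N_2$,
with $N_2$ so large that $\bE\cdot\nabla N\ne0$ on $\{N=N_2\}$. Since there
are no saddles or maxima, Morse theory shows that the component of the compact
set $\{N_1\le N\le N_2\}$ containing $x_0$ is a disc, bounded by a circle in
$\{N=N_2\}$. The flux of $\bE$ through this circle is not zero, which
contradicts $\dv\bE=0$. Hence $N:\Sigma\to(0,\infty)$ is a proper map without
critical points. It is onto, because its image is open and closed, and the
flow of
\[
X=\nabla N/G^2,\qquad X(N)=1,
\]
identifies $\Sigma$ with $(0,\infty)\times\{N=1\}$. As $\Sigma$ is connected,
each level set is a single circle. Replacing $F$ by $-F$ if necessary, we may
assume that $\cos\alpha\to1$ at infinity.

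The fluid can now be eliminated. From (\ref{euler}), $X(N^2p)=N(p-\mu)\le0$.
But $N^2p$ is non-negative and tends to zero as $N\to0$. So $p=0$, and then
(\ref{euler}) gives $\mu=0$. This proves (a).

Next we collect what is needed about $G$. With $p=0$, Eq.~(\ref{eigen}) gives
\begin{equation}\label{gradG}
G_m=N(1+\varepsilon)\cos\alpha,\qquad G_n=N(1-\varepsilon)\sin\alpha .
\end{equation}
Consequently $G$ and the function $H=G^2-N^2$ obey
\begin{equation}\label{flow}
X(G^2)=2N(1+\varepsilon\cos2\alpha)>0,\quad
X(H)=2N\varepsilon\cos2\alpha,\quad |\nabla H|=2NG\varepsilon .
\end{equation}
These relations also hold at zeros of $E$, where the terms containing $\alpha$
are absent. Bochner's formula, with $\Delta N=2N$ and $K=\varepsilon-1$, gives
$\frac12\Delta G^2=2N^2(1+\varepsilon^2)+(1+\varepsilon)G^2$. From this and
(\ref{gradG}),
\begin{gather}
\Delta H=2\varepsilon G^2+4\varepsilon^2N^2,\label{lapH}\\
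\hD G=2G(1+\varepsilon\cos^2\alpha)+\frac{N^2}{G}
\left[(1-\varepsilon)^2\cos^2\alpha+(1+\varepsilon)^2\sin^2\alpha\right].
\label{lapG}
\end{gather}

By (iii) and (\ref{flow}), $N\,X(H)$ lies between two positive constants for
large $N$. So $H\to+\infty$ and $H=O(\ln N)$. At the other end, $H\ge-N^2$
tends to be non-negative in the sense that $\liminf_{N\to0}H\ge0$. If $H$ were
negative somewhere, it would therefore attain a minimum on $\Sigma$. Now
(\ref{flow}) and (\ref{lapH}) give
\[
\Delta H=\left(\frac GN+\frac{2\varepsilon N}{G}\right)|\nabla H| ,
\]
which has the form $\Delta H+Z\cdot\nabla H=0$ with $Z$ locally bounded. The
maximum principle, applied to $\min H-H$, would make $H$ constant, which is
impossible. We conclude that
\begin{equation}\label{GN}
G\ge N\quad\mbox{on }\Sigma,\qquad G/N\to1\quad\mbox{as }N\to\infty .
\end{equation}

We come to the central computation. For a constant $\lambda>0$ define
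\begin{equation}\label{U}
U=EG-\lambda(1-\varepsilon),\qquad D=G+\lambda E .
\end{equation}
For the solution (\ref{btz}) and $\lambda=|q|$ the function $U$ vanishes
identically. In general $U$ is continuous, equals $-\lambda$ at the zeros of
$E$, and is smooth elsewhere. Where $E>0$ we have $\nabla U=EY$, with
$Y=\nabla G+D\nabla w$, and also $\nabla D=Y-G\nabla w$. Hence
\[
E^{-1}\hD U=\hD G+D\,\hD w+2\,Y\cdot\nabla w-G\,|\nabla w|^2 .
\]
We substitute (\ref{weq}), replace $\nabla w$ by $(Y-\nabla G)/D$, and move the
terms linear in $Y$ to the left. In terms of the operator
\begin{equation}\label{L}
Lu=\hD u-2\sigma u_n+\frac{2\lambda E}{D^2}\,\nabla G\cdot\nabla u
\end{equation}
the result is
\begin{gather}
E^{-1}LU=\frac{2D-G}{D^2}\,|Y|^2+R,\label{LU}\\
R=\hD G+2D\sigma^2-2\sigma G_n-2D(1-\varepsilon)-\frac{G}{D^2}|\nabla G|^2 .
\nonumber
\end{gather}
By (\ref{gradG}) and (\ref{lapG}), $R=R_1\cos^2\alpha+R_2\sin^2\alpha$, where
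\begin{align*}
R_1&=2\left[G(1+\varepsilon)-D(1-\varepsilon)\right]
+\frac{N^2}{GD^2}\left[D^2(1-\varepsilon)^2-G^2(1+\varepsilon)^2\right],\\
R_2&=2\varepsilon G+2D\left(\varepsilon+\frac{H}{N^2}\right)
+\frac{N^2}{GD^2}\left[D^2(1+\varepsilon)^2-G^2(1-\varepsilon)^2\right].
\end{align*}
Since $G(1+\varepsilon)-D(1-\varepsilon)=EU$, the first coefficient
factorizes:
\[
R_1=c\,EU,\qquad
c=2-\frac{N^2}{GD^2}\left[G(1+\varepsilon)+D(1-\varepsilon)\right].
\]
The last bracket lies between $0$ and $2D$, and $N\le G\le D$, so
$0\le c\le2$. In $R_2$ all three terms are non-negative. Keeping the second,
and using $H\ge0$ and $\varepsilon<1$, we find
$R_2\ge2D\varepsilon(1+H/N^2)=E^2DG^2/N^2$. Thus (\ref{LU}) yields
\begin{equation}\label{key}
LU\ge\left(c\,E^2\cos^2\alpha\right)U+E^3D\,\sigma^2,\qquad 0\le c\le2 .
\end{equation}

We shall combine (\ref{key}) with barriers depending only on $N$. For such a
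function, (\ref{L}) and (\ref{gradG}) give
\[
L\phi(N)=G^2\phi''+\left(2+\frac{G^2}{N^2}-2\sigma^2+\beta\right)N\phi',\qquad
\beta=\frac{2\lambda EG}{D^2}(1+\varepsilon\cos2\alpha).
\]
By (\ref{GN}), $0\le\beta\le4\lambda E/N$, and for $j>0$
\begin{equation}\label{barriers}
L\ln N\ge2-2\sigma^2,\qquad LN^{-j}\ge j\,(j-2-\beta)\,N^{-j}.
\end{equation}

To prove (\ref{main}), take $\lambda>q_+$ and suppose that $U(x_0)>0$ at some
point. By (\ref{GN}), $\limsup_{N\to\infty}U=q_+-\lambda<0$, so we can choose
$N_1>N(x_0)$ with $U<0$ on $\{N=N_1\}$. Since $G$ increases along $X$, it is
bounded on $\{N\le N_1\}$ by some $G_1$, and $U$ is bounded there as well. At
the points of this region where $U\ge0$ we have $EG_1\ge\lambda(1-E^2/2)$, and
hence $E\ge E_0$ for a constant $E_0>0$. Choose $0<\eta<\lambda E_0^4/2$ so
small that
\[
U_\eta=U+\eta\ln(N/N_1)
\]
is positive at $x_0$. This function is negative on $\{N=N_1\}$ and tends to
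$-\infty$ as $N\to0$, so it has a positive maximum in $\{N<N_1\}$. At that
point $U>0$ and $LU_\eta\le0$. On the other hand (\ref{key}),
(\ref{barriers}) and $D\ge\lambda E$ give
\[
LU_\eta\ge(\lambda E_0^4-2\eta)\,\sigma^2+2\eta>0 ,
\]
a contradiction. So $U\le0$ for every $\lambda>q_+$, and (\ref{main}) follows.
Notice that no expansion of the fields near the horizon was used, which is why
degenerate horizons need no separate treatment.

From now on $\lambda=q_+$. Since $U\le0$, Eq.~(\ref{key}) implies
\begin{equation}\label{sub}
(L-2E^2)\,U\ge0\qquad\mbox{where }E>0 .
\end{equation}
At a zero of $U$ we have $E>0$, so by the maximum principle the zeros of $U$
form an open and closed set. Either $U<0$ on $\Sigma$ or $U\equiv0$.

In the second case $E>0$ everywhere and (\ref{key}) forces $\sigma=0$. Then
$\alpha=0$, and by (\ref{gradG}) $G$ is constant on each level circle. Put
$r=\lambda/E$. The equation $U=0$ becomes $G=r-\lambda^2/2r$, so $r$ is a
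function of $N$ and $dG/dr=1+\varepsilon$. The first of Eqs.~(\ref{flow}) now
reads $N\,dN=G\,dr$, and therefore
\[
N^2=r^2-M-\lambda^2\ln r
\]
with $M$ constant. The one-form $J\bE$ is closed by (\ref{maxwell}), is
orthogonal to $dN$, and has norm $\lambda/r$. Writing it as
$\lambda\,d\theta$, with $\theta$ periodic, we obtain
$h=dr^2/N^2+r^2d\theta^2$ and $N\bE=\lambda\,dr/r$. As $N$ increases from $0$
to $\infty$, $r$ increases from the largest zero of $N^2$ to $\infty$. A
rescaling $(t,r,\theta)\to(t/k,kr,\theta/k)$ makes the period of $\theta$ equal
to $2\pi$ and gives (\ref{btz}) with $q=k\lambda$. This proves (b).

It remains to exclude the case $U<0$ when $q_-=q_+=\lambda$. We show that $U$
would then have to stay below $-\delta/N^2$, and that this is incompatible
with Gauss's law. Let $\phi=N^{-2}+N^{-3}$. Since $\beta$ and $E^2$ are
$O(N^{-2})$, Eq.~(\ref{barriers}) gives
\[
(L-2E^2)\,\phi\ge3N^{-3}-O(N^{-4})>0
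\]
in some region $\{N\ge N_0\}$, in which also $E>0$. If $U<0$, there is a
$\delta>0$ such that $U+\delta\phi\le0$ on the circle $\{N=N_0\}$. The function
$U+\delta\phi$ tends to zero at infinity, and by (\ref{sub}) it satisfies
$(L-2E^2)(U+\delta\phi)>0$, so it has no positive maximum in $\{N>N_0\}$.
Hence $U\le-\delta N^{-2}$ there. Since
$\varepsilon=(\lambda^2/2+o(1))N^{-2}$, this means that
\begin{equation}\label{gap}
EG\le\lambda-\frac{\lambda^3/2+\delta+o(1)}{N^2}.
\end{equation}

Now let $dl$ be the length element of the level circles, and consider
\[
Q=\oint E\cos\alpha\,dl,\qquad \Theta(N)=\oint\frac{dl}{G}.
\]
The flux $Q$ does not depend on $N$. The form $dl/G$ is the contraction of
$dA_h$ with $X$, so that
\[
\frac{d\Theta}{dN}=\oint(\dv X)\,\frac{dl}{G},\qquad
\dv X=\frac{\Delta N-X(G^2)}{G^2}=-\frac{2N\varepsilon\cos2\alpha}{G^2}
=-\frac{\lambda^2+o(1)}{N^3}.
\]
Integrating $d\ln\Theta/dN$, we see that $\Theta$ has a finite positive limit
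$\Theta_\infty$ and that
\begin{equation}\label{theta}
\Theta(N)=\Theta_\infty\left(1+\frac{\lambda^2/2+o(1)}{N^2}\right).
\end{equation}
As $EG\cos\alpha\to\lambda$, we also have $Q=\lambda\Theta_\infty$. But then
(\ref{gap}) and (\ref{theta}) give
\[
\lambda\Theta_\infty=Q\le\oint EG\,\frac{dl}{G}
\le\Theta_\infty\left(\lambda-\frac{\delta+o(1)}{N^2}\right),
\]
which is false for large $N$. This proves (c) and completes the proof of the
theorem.

When the flux at infinity is not uniform, (\ref{main}) still constrains the
horizon. Because $\nabla^2N>0$, the length $\ell(N)$ of the level circles
increases with $N$, and its limit $\ell_H$ as $N\to0$ is the horizon length.
By (\ref{gradG}), $|\nabla G|\le2N$, so the oscillation of $G$ on a level
circle is at most $N\ell(N)$. Since $G$ increases along $X$, it converges
uniformly as $N\to0$ to a constant $\kappa_H\ge0$, the surface gravity, and
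$G\ge\kappa_H$. Then (\ref{main}) gives
$E\le2q_+/(\kappa_H+\sqrt{\kappa_H^2+2q_+^2})$. Inserting this in
$Q\le\oint E\,dl$ and letting $N\to0$, we find that {\em every solution
satisfying (i)--(iii) obeys}
\begin{equation}\label{length}
\ell_H\ge\frac{Q}{2q_+}\left(\kappa_H+\sqrt{\kappa_H^2+2q_+^2}\right).
\end{equation}
The bound is sharp. For (\ref{btz}) with $q>0$ one has $Q=2\pi q$, $q_+=q$ and
$\kappa_H=r_+-q^2/2r_+$, and both sides equal $2\pi r_+$.

Finally we drop staticity. Consider a connected Einstein-Maxwell space-time
with $\Lambda=-1$ and no fluid, with a Killing vector $\xi$ that preserves $F$
and generates a Killing horizon. Suppose that the exterior is a product
$\mathbb{R}\times\Sigma$ on which $\xi=\partial_t$ is timelike, so that
\[
ds^2=N^2(dt+\omega)^2-h
\]
for a one-form $\omega$ on $\Sigma$. No second Killing vector is assumed. The
one-form $v=*F$ is closed and invariant, so $v(\xi)$ is constant. Einstein's
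equations say that $R_{ab}-v_av_b$ is a constant multiple of $g_{ab}$. On a
Killing horizon $R_{ab}\xi^a\xi^b=0$, and therefore $v(\xi)=0$ everywhere. This
means that $B=0$ and that $R_{ab}\xi^b$ is proportional to $\xi_a$. The
standard twist identity for a Killing vector (see, e.g., Ref.~\cite{Heusler}),
\[
d*(\xi\wedge d\xi)=\pm2*\bigl(\xi\wedge{\rm Ric}(\xi)\bigr),
\]
now shows that the twist $*(\xi\wedge d\xi)$, which is a scalar in three
dimensions, is constant. It vanishes on the horizon, to which $\xi$ is normal.
Hence $d\omega=0$. The exterior is thus locally static, and $h$, $N$ and the
field $\bE$ defined by $F=N\bE\wedge(dt+\omega)$ satisfy
(\ref{maxwell})--(\ref{hessian}) on $\Sigma$.

The theorem applies to these data. On the cylinder a closed $\omega$ equals
$a\,d\theta$, with $a$ constant, plus an exact form which can be absorbed in
$t$. So {\em if (i)--(iii) hold with $q_-=q_+$, the exterior is}
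\begin{equation}\label{rotating}
ds^2=f\,(dt+a\,d\theta)^2-\frac{dr^2}{f}-r^2d\theta^2,\qquad
F=\frac qr\,dr\wedge(dt+a\,d\theta),
\end{equation}
{\em with $f$ as in (\ref{btz}).} The circles of the conformal boundary are
spacelike when $|a|<1$. In that case (\ref{rotating}) is the boosted solution
of Refs.~\cite{Clement,MTZ}, that is, the rotating charged BTZ black hole,
written in coordinates that rotate with the horizon.

We end with some remarks on the scope of these results. In the magnetic case
with non-constant lapse, the symmetry assumed in Ref.~\cite{CS} follows from
the local equations. In the electric case it does not, as (\ref{janus}) shows,
but it follows from regularity and a uniform flux at infinity. Part (a) also
shows that no smooth superposition of an electric field with a non-vanishing
neutral fluid, circularly symmetric or not, can satisfy (i)--(iii). We have
not classified the solutions with $q_-<q_+$, for which we obtain only (a), (b)
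and (\ref{length}). Nor do we treat rotating black holes whose horizon
generator fails to be timelike somewhere outside.

The method has well-known antecedents in four dimensions. The use of the level
sets of the lapse is due to Israel~\cite{Israel}. The comparison of
$|\nabla N|$ with its value in a reference solution, by means of the maximum
principle, was developed by Beig and Simon~\cite{BS} and, for $\Lambda<0$, by
Chru\'sciel and Simon~\cite{ChS}. There it leads to uniqueness of the vacuum
Kottler black holes of non-positive mass~\cite{LN,Borghini}. Those works make
the comparison at equal values of $N$. In (\ref{U}) it is made at equal values
of $E$. The mass then drops out of the reference relation, and the argument is
closed by Gauss's law, with no need for a positive mass theorem or a Penrose
inequality.

\end{document}
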